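\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\DCAT}{\mathsf{D}}
\newcommand{\DQ}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\PERF}{\mathsf{Perf}}
\newcommand{\RDERF}{\mathsf{R}}
\newcommand{\SPB}{\mathrm{Sp}^{\mathrm{Bal}}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supph}{supph}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

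\title[Thick $\otimes$-ideals by Gaussian elimination]
{Thick $\otimes$-ideals on algebraic stacks\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hall showed that on a quasi-compact algebraic stack $X$ with quasi-finite
and separated diagonal, the thick $\otimes$-ideals of $\DQ(X)^c$ correspond
to the Thomason subsets of $|X|$. We give a short proof. That an ideal is
determined by its support follows from Gaussian elimination and one
homotopy colimit. Neither tensor nilpotence nor compact generation is used,
and the affine case is not assumed. The same argument computes the Balmer
spectrum of a tame stack.
\end{abstract}
\maketitle

\section{Introduction}
Consider a scheme $X$ that is quasi-compact and quasi-separated. A subset of
$|X|$ is \emph{Thomason} if it is a union of closed subsets with
quasi-compact complements. Building on work of Hopkins \cite{Hop87} and
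Neeman \cite{Nee92a}, Thomason \cite[Thm.~3.15]{Tho97} proved that these
subsets classify the thick $\otimes$-ideals of the category $\PERF(X)$ of
perfect complexes.

On an algebraic stack a perfect complex need not be compact. Hall
\cite[Thm.~1.1]{Hal16} found that the classification survives for the
category $\DQ(X)^c$ of compact objects. The purpose of this article is to
give a simpler proof of his theorem.

\begin{theorem}[Hall]\label{T:main}
Suppose that the algebraic stack $X$ is quasi-compact and that its diagonal
is quasi-finite and separated. The assignments
\[
\mathcal{T}\mapsto\varphi(\mathcal{T})=\bigcup_{Q\in\mathcal{T}}\supph(Q),
\qquad
Y\mapsto\mathcal{I}_Y=\{P\in\DQ(X)^c : \supph(P)\subseteq Y\}
\]
are mutually inverse bijections between the thick $\otimes$-ideals of
$\DQ(X)^c$ and the Thomason subsets of $|X|$.
\end{theorem}

The surjectivity of $\varphi$ is immediate from an earlier theorem of Hall
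and Rydh, which supplies compact complexes with prescribed support. We quote
that result (Theorem~\ref{T:existence}), just as \cite{Hal16} does, and we
do not simplify its proof. The work in \cite{Hal16} goes into injectivity,
and this we prove from first principles, in two steps.
\begin{itemize}
\item If $Q$ is perfect and $N\neq0$ is supported on $\supph(Q)$, then
$Q\otimes N\neq0$ (Theorem~\ref{T:vanishing}). This is a local statement,
so $Q$ may be given by matrices. Killing a non-zero entry leaves fewer
non-zero entries, and inverting it leaves smaller matrices. Induction does
the rest.
\item Given a compact $P$ supported on $\supph(Q)$, we repeatedly cone off
the evaluation map of $Q$. The homotopy colimit is killed by $Q$, so it
vanishes by the first step. Compactness then puts $P$ in the ideal generated
by $Q$ (Lemma~\ref{L:supports}).
\end{itemize}
Both steps are valid on every quasi-compact and quasi-separated algebraic
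stack, whether or not $\DQ(X)$ is compactly generated.

Call $X$ \emph{tame} if all its geometric stabilizers are finite and
linearly reductive. The same two steps yield the other results announced in
\cite[Thms.~1.2 and~1.3]{Hal16}. For schemes, the first of them is due to
Balmer \cite{Bal05} and Buan--Krause--Solberg \cite{BKS07}.

\begin{theorem}[Hall]\label{T:balmer}
If the stack $X$ of Theorem~\ref{T:main} is tame, then the Balmer spectrum
$\SPB(\PERF(X))$ is naturally isomorphic, as a locally ringed space, to
$|X|$ with the sheaf $U\mapsto\Gamma(U,\Orb_X)$.
\end{theorem}

\begin{corollary}[Hall]\label{C:coarse}
For a tame, quasi-compact and quasi-separated algebraic stack $X$ with
finite inertia, the map to the coarse space $\pi\colon X\to X_{\cs}$ induces
an isomorphism of ringed spaces $\SPB(\PERF(X))\to\SPB(\PERF(X_{\cs}))$.
\end{corollary}

We know of two published proofs of Theorem~\ref{T:main}. The original one
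establishes a tensor nilpotence theorem for stacks. It reduces to Thomason's
nilpotence theorem for affine schemes by means of Mayer--Vietoris triangles,
duality for finite flat covers, and a d\'evissage that rests on the
Keel--Mori Theorem. The second, by Hall and Rydh \cite[Thm.~B]{HR17b}, covers
more stacks and is the closest to ours. It uses compact generation, smashing
localizations and Balmer--Favi idempotents to descend the classification
from an affine cover, where it is quoted. One could also combine
\cite[Lems.~4.9 and~4.10]{HR17a} with compact generation and the localization
theorem \cite[Thm.~2.1]{Nee92b}.

For schemes there are several proofs that avoid tensor nilpotence. Kock and
Pitsch \cite{KP17} use Bousfield localization to show that a perfect complex
over a ring $R$ generates the same localizing subcategory as some $R/I$.
Stevenson \cite{Ste26} gives a tensor-triangular proof. For noetherian rings,
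see also \cite{Iye06} and \cite{BCHS24}. Any of these that covers all rings
could supply the affine input to \cite{HR17b}. The argument below replaces
the affine theorem and the descent together, and uses no localization
theory.

Several of its ingredients are borrowed. The statement of
Theorem~\ref{T:vanishing} is in essence \cite[Lem.~4.9]{HR17a}. Since it
carries the difficulty of the affine classification, we prove it rather than
cite it. Testing an object by killing and by inverting an element is a
familiar device from Bousfield classes (cf.\ \cite[Lem.~1.34]{Rav84} and
\cite[\S2]{Nee92a}). Iterating the cone of an evaluation or coevaluation map
goes back to Hopkins (see \cite[Lem.~3.14]{Tho97} and \cite{Bal18}), and
passing to a homotopy colimit is the usual way to build a finite
localization \cite[\S1]{Nee92b}. Our contribution is the induction on matrix
entries, which we have not seen elsewhere, and the short path from it to
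Theorem~\ref{T:main}.

\subsection*{Conventions and standard facts}
Rings are commutative. All algebraic stacks are quasi-compact and
quasi-separated. We write $\DQ(X)$ for the unbounded derived category of
lisse-\'etale $\Orb_X$-modules with quasi-coherent cohomology, so that
$\DQ(\spec R)\simeq\DCAT(R)$. Tensor products and pullbacks are always
derived. The set $\supph(N)\subseteq|X|$ consists of the points at which some
cohomology sheaf of $N$ has a non-zero stalk on a smooth chart. A
\emph{thick $\otimes$-ideal} of $\DQ(X)^c$ is a thick subcategory that is
stable under tensoring with compact objects. We use the following facts.
\begin{enumerate}
\item[(F1)] The category $\DQ(X)$ has small coproducts. Tensor products and
pullbacks are triangulated and preserve coproducts, and pullbacks are
monoidal. Flat pullback commutes with cohomology sheaves, so the vanishing of
an object is smooth-local \cite[\S1]{HR17a}.

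\item[(F2)] A complex $Q$ is \emph{perfect} if it is smooth-locally
isomorphic to a bounded complex of finite free modules. It then has a perfect
dual $Q^\vee$, with maps $\ev\colon Q^\vee\otimes Q\to\Orb_X$ and
$\coev\colon\Orb_X\to Q\otimes Q^\vee$ such that
$(1_Q\otimes\ev)\circ(\coev\otimes1_Q)=1_Q$. Compact objects are perfect
\cite[Lems.~4.3 and~4.4]{HR17a}. If $Q$ is perfect and $C$ is compact, then
$Q\otimes C$ is compact, because
$\Hom(Q\otimes C,-)\cong\Hom(C,Q^\vee\otimes-)$.

\item[(F3)] If $Q$ is perfect, then $\supph(Q)$ is closed with quasi-compact
complement. By Nakayama's Lemma, it contains a point $x\colon\spec k\to X$ if
and only if $x^*Q\neq0$ \cite[Lem.~4.8]{HR17a}. Thus supports of perfect
complexes commute with pullback and take tensor products to intersections.

\item[(F4)] A subset of $|X|$ is \emph{constructible} if it is a finite
Boolean combination of quasi-compact opens. Every covering of a constructible
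set by constructible sets has a finite subcovering. After pulling back along
a smooth surjection $\spec R\to X$, this is the quasi-compactness of the
constructible topology of $\spec R$ \cite[Tag~0901]{Stacks}.
\end{enumerate}

\section{Vanishing with supports}
This section is devoted to the following criterion. No boundedness or
finiteness is required of $N$.

\begin{theorem}\label{T:vanishing}
Let $X$ be an algebraic stack, let $Q\in\PERF(X)$ and let $N\in\DQ(X)$. If
$\supph(N)\subseteq\supph(Q)$ and $Q\otimes N=0$, then $N=0$.
\end{theorem}

\begin{example}
Some finiteness is required of $Q$. Over $\Z$, the modules $Q=\mathbb{Q}$ and
$N=\Z/2\Z$ satisfy $\supph(Q)=\spec\Z$ and $Q\otimes N=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:vanishing}]
The condition on supports says that $N$ vanishes on the open complement of
$\supph(Q)$. Hence, by (F3), both hypotheses are preserved by arbitrary
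pullback. The conclusion is smooth-local. We may therefore assume that
$X=\spec R$ and that $Q$ is a bounded complex of finite free $R$-modules with
chosen bases.

Let $r$ be the total number of basis vectors, and let $s$ be the total number
of non-zero entries in the matrices of the differential $d$. We use induction
on the pair $(r,s)$ in lexicographic order, treating all rings at once.

Suppose that $s=0$, so that $Q$ is a direct sum of $r$ shifts of $R$. If
$r=0$, then $N$ has empty support. If $r>0$, then a shift of $N$ is a direct
summand of $Q\otimes N=0$. In both cases $N=0$.

Suppose that $s>0$. Choose basis vectors $e$ and $e'$ such that the
coefficient $f$ of $e'$ in $de$ is non-zero.
\begin{itemize}
\item Over $R/(f)$, the complex has $r$ basis vectors and fewer than $s$
non-zero entries. By induction, $N\otimes_RR/(f)=0$.
\item Over $R[1/f]$, we may replace $e'$ by $de$ in the basis. Then $e$ and
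$de$ span an acyclic subcomplex. The quotient is quasi-isomorphic to
$Q\otimes_RR[1/f]$ and is free on the remaining $r-2$ basis vectors. By
induction, $N\otimes_RR[1/f]=0$.
\end{itemize}
Lemma~\ref{L:dichotomy} below now gives $N=0$.
\end{proof}

\begin{lemma}\label{L:dichotomy}
Let $R$ be a ring, let $f\in R$ and let $N\in\DCAT(R)$. If
$N\otimes_RR/(f)=0$ and $N\otimes_RR[1/f]=0$, then $N=0$.
\end{lemma}
\begin{proof}
For every $R/(f)$-module $E$ we have
\[
N\otimes_RE\simeq\bigl(N\otimes_RR/(f)\bigr)\otimes_{R/(f)}E=0.
\]
The cone $K$ of $f\colon R\to R$ is an extension of shifts of two such
modules, namely the kernel and the cokernel of $f$. Hence $N\otimes_RK=0$,
which means that $f$ acts bijectively on $H^*(N)$. Therefore
$H^*(N)=H^*(N)[1/f]=0$.
\end{proof}

\section{Classifying the thick \texorpdfstring{$\otimes$}{tensor}-ideals}
We first build the object to which Theorem~\ref{T:vanishing} will be applied.

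\begin{construction}\label{Con:tower}
Let $X$ be an algebraic stack, let $\mathcal{T}$ be a thick $\otimes$-ideal
of $\DQ(X)^c$, let $Q\in\mathcal{T}$ and let $P\in\DQ(X)^c$. Put $P_0=P$, and
define $P_1,P_2,\dots$ and their homotopy colimit $P_\infty$ by distinguished
triangles
\begin{gather}
Q^\vee\otimes Q\otimes P_n\xrightarrow{\ \ev\otimes1\ }P_n
\xrightarrow{\ t_n\ }P_{n+1}\xrightarrow{\ +1\ },\label{E:step}\\
\bigoplus_{n\geq0}P_n\xrightarrow{\ 1-t\ }\bigoplus_{n\geq0}P_n
\longrightarrow P_\infty\xrightarrow{\ +1\ },\label{E:hocolim}
\end{gather}
where $t$ has components $t_n$. Write $u_n\colon P\to P_n$ for the composite
$t_{n-1}\cdots t_0$. The following hold.
\begin{enumerate}
\item[(a)] \emph{Each $P_n$ is compact and the cone of $u_n$ lies in
$\mathcal{T}$.} If $P_n$ is compact, then so is $Q^\vee\otimes P_n$, by (F2).
So the first term of \eqref{E:step} lies in $\mathcal{T}$, and $P_{n+1}$ is
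compact. The claim follows by induction and the octahedral axiom.

\item[(b)] \emph{$Q\otimes P_\infty=0$.} By (F2), the first map of
\eqref{E:step} acquires a section after tensoring with $Q$. Hence
$Q\otimes t_n=0$ for all $n$, and $Q\otimes(1-t)$ is the identity.

\item[(c)] \emph{$\Hom(C,P_\infty)=\varinjlim_n\Hom(C,P_n)$ for every compact
$C$.} Apply $\Hom(C,-)$ to \eqref{E:hocolim}. For each $i$, the endomorphism
$1-t$ of $\bigoplus_n\Hom(C,P_n[i])$ is injective, and its cokernel is the
direct limit.
\end{enumerate}
\end{construction}

The next lemma is \cite[Lem.~3.1]{Hal16} with the hypotheses on the diagonal
reduced to quasi-separatedness.

\begin{lemma}\label{L:supports}
Let $X$ be an algebraic stack and let $\mathcal{T}$ be a thick
$\otimes$-ideal of $\DQ(X)^c$. If $P\in\DQ(X)^c$ and
$\supph(P)\subseteq\supph(Q)$ for some $Q\in\mathcal{T}$, then
$P\in\mathcal{T}$.
\end{lemma}
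\begin{proof}
Perform Construction~\ref{Con:tower}. Both $P$ and $Q$ vanish on the open
complement of $\supph(Q)$. By \eqref{E:step} and \eqref{E:hocolim}, so do all
the $P_n$ and $P_\infty$. Thus (b) and Theorem~\ref{T:vanishing} give
$P_\infty=0$. By (c) with $C=P$, the class of $1_P$ in
$\varinjlim_n\Hom(P,P_n)$ is zero, that is, $u_n=0$ for some $n$. The cone of
this $u_n$ is $P_n\oplus P[1]$, and it lies in $\mathcal{T}$ by (a). Since
$\mathcal{T}$ is thick, $P\in\mathcal{T}$.
\end{proof}

For the surjectivity of $\varphi$ we quote the second assertion of
\cite[Thm.~A]{HR17a}.

\begin{theorem}[Hall--Rydh]\label{T:existence}
If $X$ is as in Theorem~\ref{T:main}, then every closed subset of $|X|$ with
quasi-compact complement is the support of a compact object of $\DQ(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By (F2) and (F3), $\varphi(\mathcal{T})$ is a Thomason subset. Also,
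$\mathcal{I}_Y$ consists of the compact objects killed by $x^*$ for all
$x\notin Y$, so it is a thick $\otimes$-ideal. The inclusions
$\mathcal{T}\subseteq\mathcal{I}_{\varphi(\mathcal{T})}$ and
$\varphi(\mathcal{I}_Y)\subseteq Y$ hold by definition.

Let $P\in\mathcal{I}_{\varphi(\mathcal{T})}$. By (F4), $\supph(P)$ is covered
by the supports of finitely many $Q_1,\dots,Q_m\in\mathcal{T}$.
Lemma~\ref{L:supports}, with $Q=Q_1\oplus\dots\oplus Q_m$, shows that
$P\in\mathcal{T}$. Hence $\mathcal{I}_{\varphi(\mathcal{T})}=\mathcal{T}$.

By Theorem~\ref{T:existence}, a Thomason subset $Y$ is a union of supports of
compact objects. These objects belong to $\mathcal{I}_Y$, so
$\varphi(\mathcal{I}_Y)=Y$.
\end{proof}

\begin{remark}
Only the last paragraph used that the diagonal is quasi-finite and separated.
So on any quasi-compact and quasi-separated algebraic stack, $\varphi$ is a
bijection from the thick $\otimes$-ideals of $\DQ(X)^c$ to the unions of
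supports of compact objects. Moreover, each $\mathcal{I}_Y$ is stable under
tensoring with all perfect complexes. Requiring this in the definition of an
ideal would therefore change nothing.
\end{remark}

\section{The Balmer spectrum in the tame case}
We recall the definition from \cite[\S\S2 and~6]{Bal05}. The points of
$\SPB(\PERF(X))$ are the \emph{primes}: the proper thick $\otimes$-ideals
whose complement is closed under $\otimes$. The sets
$\sigma(P)=\{\mathfrak{p}:P\notin\mathfrak{p}\}$ form a basis of closed sets.
The structure sheaf is associated to the presheaf whose value on an open set
$V$ is the endomorphism ring of $\Orb_X$ in the Verdier quotient of
$\PERF(X)$ by $\{P:\sigma(P)\cap V=\emptyset\}$.

As in \cite{Hal16}, tameness enters through a single fact: on a tame stack
$\Orb_X$ is compact \cite[Thms.~C and~2.1]{HR15}. By (F2), it follows that
$\PERF(X)=\DQ(X)^c$.

\begin{proof}[Proof of Theorem~\ref{T:balmer}]
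For $x\in|X|$, put $b(x)=\{P\in\PERF(X):x\notin\supph(P)\}$. This is a prime
by (F3), and $b^{-1}(\sigma(P))=\supph(P)$. By (F3) and
Theorem~\ref{T:existence}, the complements of the sets $\supph(P)$ are
exactly the quasi-compact opens. These form a basis of $|X|$, which is a
$T_0$-space \cite[Cors.~5.6.1 and~5.7.2]{LMB}. Hence
$b\colon|X|\to\SPB(\PERF(X))$ is a homeomorphism onto its image.

Given a prime $\mathfrak{p}$, consider the constructible sets $\supph(P)$ for
$P\notin\mathfrak{p}$ and $|X|\setminus\supph(Q)$ for $Q\in\mathfrak{p}$.
Taking tensor products and direct sums, we can write any finite intersection
of them as $\supph(P)\setminus\supph(Q)$ with $P\notin\mathfrak{p}$ and
$Q\in\mathfrak{p}$. Such a set is non-empty by Lemma~\ref{L:supports}. By
(F4), some point $x$ lies in all of them, and then $b(x)=\mathfrak{p}$. Thus
$b$ is a homeomorphism.

We turn to the structure sheaves. For an open immersion $j\colon U\to X$ with
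complement $Z$, restriction defines a ring homomorphism
\[
\rho_U\colon\End_{\PERF(X)/\mathcal{I}_Z}(\Orb_X)\longrightarrow
\End(\Orb_U)=\Gamma(U,\Orb_X).
\]
These form a map of presheaves, so it is enough to show that $\rho_U$ is
bijective when $U$ is quasi-compact. In that case $j^*$ has a right adjoint
$\RDERF j_*$ whose counit is an isomorphism, by flat base change
\cite[Thm.~2.6]{HR17a}. Choose a compact $Q$ with support $Z$, and perform
Construction~\ref{Con:tower} with $\mathcal{T}=\mathcal{I}_Z$ and $P=\Orb_X$.
Every $j^*t_n$ is an isomorphism, so $j^*P_\infty\simeq\Orb_U$.

Let $N$ be the cone of $P_\infty\to\RDERF j_*j^*P_\infty$; then $j^*N=0$. For
all $A\in\DQ(X)$ and $M\in\DQ(U)$,
\[
\Hom(A,Q\otimes\RDERF j_*M)\cong\Hom\bigl(j^*(Q^\vee\otimes A),M\bigr)=0,
\]
so $Q\otimes\RDERF j_*M=0$. Together with (b), this gives $Q\otimes N=0$.
Hence $N=0$ by Theorem~\ref{T:vanishing}. By (c) and adjunction, restriction
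to $U$ induces a bijection
\begin{equation}\label{E:restriction}
\varinjlim\nolimits_n\Hom(C,P_n)\longrightarrow\Hom(j^*C,\Orb_U)
\end{equation}
for every perfect $C$.

By (a), each $u_n$ is invertible in $\PERF(X)/\mathcal{I}_Z$. Taking
$C=\Orb_X$ in \eqref{E:restriction}, we see that every element of
$\Gamma(U,\Orb_X)$ equals $\rho_U(u_n^{-1}a)$ for some $n$ and some
$a\colon\Orb_X\to P_n$. So $\rho_U$ is surjective. An element of its kernel
is a fraction $aw^{-1}$, where $a,w\colon C\to\Orb_X$ are maps of perfect
complexes, the cone of $w$ lies in $\mathcal{I}_Z$, and $j^*a=0$. By
\eqref{E:restriction}, $u_na=0$ for some $n$, so the fraction is zero.

Finally, $b$ and $\rho$ are compatible with pullback along morphisms of
stacks, by (F3) and by construction. The isomorphism is therefore natural.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:coarse}]
We deduce this as in \cite{Hal16}. Finite inertia forces the diagonal of $X$
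to be quasi-finite and separated. By \cite[Thm.~6.12]{Ryd13}, $\pi$ is a
separated universal homeomorphism with $\Orb_{X_{\cs}}\cong\pi_*\Orb_X$, and
so the algebraic space $X_{\cs}$ is quasi-compact and quasi-separated. Thus
Theorem~\ref{T:balmer} applies to both $X$ and $X_{\cs}$, and $\pi$
identifies their Zariski ringed spaces. Naturality gives the result.
\end{proof}

\begin{thebibliography}{BCHS24}

\bibitem[Bal05]{Bal05}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated
categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Bal18]{Bal18}
P.~Balmer, \emph{On the surjectivity of the map of spectra associated to a
tensor-triangulated functor}, Bull. Lond. Math. Soc. \textbf{50} (2018),
487--495.

\bibitem[BCHS24]{BCHS24}
T.~Barthel, N.~Castellana, D.~Heard, and B.~Sanders, \emph{On surjectivity in
tensor triangular geometry}, Math. Z. \textbf{308} (2024), arXiv:2305.05604.

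\bibitem[BKS07]{BKS07}
A.~B. Buan, H.~Krause, and {\O}.~Solberg, \emph{Support varieties: an ideal
approach}, Homology Homotopy Appl. \textbf{9} (2007), no.~1, 45--74.

\bibitem[Hal16]{Hal16}
J.~Hall, \emph{The Balmer spectrum of a tame stack}, Ann. K-Theory \textbf{1}
(2016), no.~3, 259--274. Numbering follows arXiv:1411.6295v1.

\bibitem[Hop87]{Hop87}
M.~J. Hopkins, \emph{Global methods in homotopy theory}, Homotopy theory
(Durham, 1985), London Math. Soc. Lecture Note Ser., vol.~117, Cambridge Univ.
Press, 1987, pp.~73--96.

\bibitem[HR15]{HR15}
J.~Hall and D.~Rydh, \emph{Algebraic groups and compact generation of their
derived categories of representations}, Indiana Univ. Math. J. \textbf{64}
(2015), no.~6, 1903--1923.

\bibitem[HR17a]{HR17a}
J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos.
Math. \textbf{153} (2017), no.~11, 2318--2367, arXiv:1405.1887.

\bibitem[HR17b]{HR17b}
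J.~Hall and D.~Rydh, \emph{The telescope conjecture for algebraic stacks},
J. Topol. \textbf{10} (2017), no.~3, 776--794, arXiv:1606.08413.

\bibitem[Iye06]{Iye06}
S.~Iyengar, \emph{Thick subcategories of perfect complexes over a commutative
ring}, Oberwolfach Rep. \textbf{3} (2006).

\bibitem[KP17]{KP17}
J.~Kock and W.~Pitsch, \emph{Hochster duality in derived categories and
point-free reconstruction of schemes}, Trans. Amer. Math. Soc. \textbf{369}
(2017), no.~1, 223--261, arXiv:1305.1503.

\bibitem[LMB]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math.
Grenzgeb. (3), vol.~39, Springer-Verlag, Berlin, 2000.

\bibitem[Nee92a]{Nee92a}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, with an appendix by
M.~B\"okstedt, Topology \textbf{31} (1992), no.~3, 519--532.

\bibitem[Nee92b]{Nee92b}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of
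Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and
Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), no.~5,
547--566.

\bibitem[Rav84]{Rav84}
D.~C. Ravenel, \emph{Localization with respect to certain periodic homology
theories}, Amer. J. Math. \textbf{106} (1984), no.~2, 351--414.

\bibitem[Ryd13]{Ryd13}
D.~Rydh, \emph{Existence and properties of geometric quotients}, J. Algebraic
Geom. \textbf{22} (2013), no.~4, 629--669.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Ste26]{Ste26}
G.~Stevenson, \emph{Some notes on tensor triangular geometry}, preprint, 2026,
arXiv:2602.08480.

\bibitem[Tho97]{Tho97}
R.~W. Thomason, \emph{The classification of triangulated subcategories},
Compositio Math. \textbf{105} (1997), no.~1, 1--27.

\end{thebibliography}
\end{document}
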